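\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Realization of Herglotz Operators]{A Short Proof of the Realization
Theorem for Operator-Valued Herglotz Functions}
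\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gesztesy, Kalton,
Makarov, and Tsekanovskii that realizes operator-valued Herglotz functions
as Weyl operators of self-adjoint, Friedrichs, and Krein extensions of
densely defined symmetric operators. Density of the domain, the Friedrichs
property, and the Krein property all follow from one approximation lemma,
applied to the weights $1$, $1+\lambda$, and $\lambda+\lambda^2$. The only
prerequisite is the spectral theorem. We also derive the companion results
on pairs of Herglotz functions, on model operators, and on half-line
Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is devoted to a simpler proof of the realization theorem of
Gesztesy, Kalton, Makarov, and Tsekanovskii \cite{GKMT}, Theorem~4.10.

Let $\calK$ be a separable Hilbert space. The theorem concerns
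$\calB(\calK)$-valued Herglotz functions
\begin{equation}\label{1.1}
M(z)=\int_\bbR d\Omega(\lambda)\bigg(\frac1{\lambda-z}
-\frac{\lambda}{1+\lambda^2}\bigg),\quad z\in\bbC\backslash\bbR,
\end{equation}
whose nonnegative operator-valued measure $\Omega$ satisfies
\begin{equation}\label{1.2}
\int_\bbR\frac{d\Omega(\lambda)}{1+\lambda^2}=I_\calK,\qquad
\int_\bbR d(\xi,\Omega(\lambda)\xi)=\infty
\text{ for all }\xi\in\calK\backslash\{0\}.
\end{equation}
It says that $M$ is unitarily equivalent to the Weyl operator
\begin{equation}\label{1.3}
M_H(z)=P\big(z+(1+z^2)(H-z)^{-1}\big)\big|_{\calN_+}
\end{equation}
of a self-adjoint extension $H$ of a densely defined closed symmetric
operator $\dot H$. Here $P$ is the orthogonal projection onto
$\calN_+=\ker(\dot H^*-i)$. If $\Omega$ is supported in $[0,\infty)$ and
$\int\lambda^{-1}d(\xi,\Omega(\lambda)\xi)$ diverges at $\infty$ for every
$\xi\neq0$, then $H$ can be taken to be the Friedrichs extension.
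Divergence at $0$ gives the Krein extension, and divergence at both ends
gives an operator $\dot H$ with only one nonnegative self-adjoint extension.

For the scalar and matrix cases see Donoghue \cite{Do65} and Gesztesy and
Tsekanovskii \cite{GT00}. The proof in \cite{GKMT} constructs a direct
integral (Section~2 there), studies $\dot H$ in a scale of Hilbert spaces
(Theorem~4.4), and passes through a model for prime operators (Lemma~4.5,
Theorem~4.6). It then reduces the assertions on nonnegative extensions to
criteria quoted from Krein \cite{Kr47} and Skau \cite{Sk79}. A second route
is the theory of $Q$-functions and Weyl functions of Krein and Langer
\cite{KL73}, Langer and Textorius \cite{LT77}, and Derkach and Malamud
\cite{DM91}; see \cite{BHS20}, Chs.~4, 5. There one realizes $M$ by a linear
relation, decides when the underlying symmetric relation is a densely
defined operator, and recognizes the extremal extensions from the limits of
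$M$ at $-\infty$ and $0$. The most economical treatment of the extremal
extensions known to us is that of Sebesty\'en and Tarcsay \cite{ST22},
Sects.~3--5. They construct both extensions by factorization through an
auxiliary Hilbert space and prove a separate criterion for each.

The simplification made here is that all three properties of $\dot H$ come
from one statement: $\dom(\dot H)$ is dense in $\dom(H)$ for the seminorm
$\|w(H)^{1/2}\cdot\|$ whenever
$\int w(\lambda)^{-1}d(\xi,\Omega(\lambda)\xi)=\infty$ for all $\xi\neq0$.
The weight $w=1$ shows that $\dot H$ is densely defined. The weights
$1+\lambda$ and $\lambda+\lambda^2$ occur on the two sides of a single
inequality, \eqref{4.4}, which then shows that $H$ is the largest,
respectively the smallest, nonnegative extension. No direct integrals,
scales of spaces, linear relations, or boundary limits of $M$ are needed.
Nor is any theorem on nonnegative extensions, not even the existence of the
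extremal ones.

The individual devices are classical, and our contribution is this way of
combining them. Lemma~\ref{l2.1} is Naimark's dilation theorem \cite{Na43}
with its standard proof (cf.\ \cite{vN}, Sect.~15.3). The orthogonality
argument in Lemma~\ref{l4.2} is the one behind Krein's criterion for the
vanishing of a shorted operator (\cite{Kr47}, see also \cite{AH13},
Sect.~2.2) and behind the density criteria of singular perturbation theory
\cite{AKK95}, \cite{Fi18}. Inequality \eqref{4.4} is a form of the
elementary half of Krein's description of all extensions by an operator
interval (cf.\ \cite{AH13}, Sect.~2.3).

Section~\ref{s2} contains the dilation. Section~\ref{s3} records, for
completeness, its consequences for bounded perturbations. Section~\ref{s4}
proves the realization theorem, Theorem~\ref{t4.5}, which depends only on
Lemmas~\ref{l2.1}, \ref{l4.2}, and \ref{l4.3}. The same section treats pairs
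of Herglotz functions, without Krein's resolvent formula, and the model for
$(\dot H,H)$. Section~\ref{s5} obtains the sharp half-line estimates of
\cite{GKMT} from one orthogonal decomposition.

We close with notation. Hilbert spaces are complex, scalar products are
linear in the second argument, and $\calB(\calK,\calH)$ denotes the bounded
operators from $\calK$ to $\calH$, with $\calB(\calK)=\calB(\calK,\calK)$.
A set is total if its linear span is dense. The Borel subsets of $\bbR$ form
the $\sigma$-algebra $\Sigma$. A bounded measure in $\calK$ is a map
$\Theta:\Sigma\to\calB(\calK)$ such that every $(\xi,\Theta(\cdot)\xi)$ is a
nonnegative measure. Integrals such as \eqref{1.1} need only converge
weakly. In integrals of nonnegative functions we put $1/0=\infty$. Results
of \cite{GKMT} are numbered as in the arXiv version.

\section{A Model Hilbert Space}\label{s2}

Let $H$ be self-adjoint in $\calH$ with spectral measure $E$, and let
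$K\in\calB(\calK,\calH)$. We call $\ran(K)$ {\it generating} for $H$ if the
vectors $E(B)K\xi$, $B\in\Sigma$, $\xi\in\calK$, are total in $\calH$. By
Stieltjes inversion this is equivalent to totality of the vectors
$(H-z)^{-1}K\xi$, $z\in\bbC\backslash\bbR$, $\xi\in\calK$.

\begin{lemma}[Naimark \cite{Na43}]\label{l2.1}
Let $\Theta$ be a bounded measure in a separable Hilbert space $\calK$.
There are a separable Hilbert space $\calH$, a self-adjoint operator $H$ in
$\calH$ with spectral measure $E$, and $K\in\calB(\calK,\calH)$ with
generating range, such that
\begin{equation}\label{2.1}
\Theta(B)=K^*E(B)K,\quad B\in\Sigma,
\end{equation}
and $E(B)=0$ whenever $\Theta(B)=0$.
\end{lemma}

\begin{proof}
Write two $\calK$-valued step functions over a common finite Borel
partition of $\bbR$ as $f=\sum_j\chi_{B_j}\xi_j$ and
$g=\sum_j\chi_{B_j}\eta_j$, and put
\begin{equation}\label{2.2}
(f,g)=\sum_j(\xi_j,\Theta(B_j)\eta_j)_\calK.
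\end{equation}
This form is nonnegative and does not change when the partition is refined.
Let $\calH$ be the completion modulo null vectors. Multiplication by
$\chi_B$ is symmetric, idempotent, and contractive for \eqref{2.2}, so it
extends to an orthogonal projection $E(B)$. The map $E$ is multiplicative
and finitely additive, and $E(\bbR)=I$. The formula
\[
\|E(B)f\|^2=\sum_j(\xi_j,\Theta(B\cap B_j)\xi_j)_\calK
\]
shows that $E(B)=0$ if $\Theta(B)=0$, and that $E$ tends strongly to $0$
along any sequence of sets decreasing to $\emptyset$. Hence $E$ is a
spectral measure. Put $H=\int_\bbR\lambda\,dE(\lambda)$ and let $K\xi$ be
the constant function $\xi$. Then $K$ is bounded, \eqref{2.1} holds, and the
vectors $E(B)K\xi=\chi_B\xi$ are total.

Finally, let $\{e_n\}$ be an orthonormal basis of $\calK$. If $g$ is
orthogonal to the countably many vectors $E((-\infty,t])Ke_n$, $t\in\bbQ$,
then all the complex measures $(g,E(\cdot)Ke_n)$ vanish, so $g=0$. Thus
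$\calH$ is separable.
\end{proof}

The next remark is used only for the model operators in
Corollaries~\ref{c3.2} and \ref{c4.8}.

\begin{remark}\label{r2.2}
(i) Suppose $(\calH',H',K')$ also satisfies \eqref{2.1} and $\ran(K')$ is
generating. The map $E(B)K\xi\mapsto E'(B)K'\xi$ preserves scalar products,
since these equal $(\xi,\Theta(B\cap B')\xi')$ on both sides. It therefore
extends to a unitary operator $U$ with $UK=K'$ and $UHU^{-1}=H'$.

(ii) The space $L^2(\bbR,\calK;d\Theta)$ of \cite{GKMT} is the direct
integral $\int^\oplus\calK_\lambda\,d\mu(\lambda)$. Here
$\mu=\sum_n2^{-n}(e_n,\Theta e_n)$, and $\calK_\lambda$ is the completion,
modulo null vectors, of the span of the $e_n$ for the form
$(e_m,e_n)_\lambda=\frac{d(e_m,\Theta e_n)}{d\mu}(\lambda)$. The functions
$\chi_Be_n$ have the same scalar products there as in \eqref{2.2}. They are
also total there, because a section orthogonal to all of them is orthogonal
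to every $e_n$ in $\calK_\lambda$ for $\mu$-a.e.\ $\lambda$. So $\calH$ can
be identified with $L^2(\bbR,\calK;d\Theta)$, and $H$ becomes multiplication
by $\lambda$. We write $\underline\xi$ for the section corresponding to
$K\xi$. More on this space can be found in \cite{MM02}.
\end{remark}

\section{On Realizations by Self-Adjoint Perturbations}\label{s3}

The arguments of this section are essentially those of \cite{GKMT}, and
they are not used later. Let $\calN_1(\calK)$ be the class of functions
$M(z)=\int_\bbR d\Omega(\lambda)(\lambda-z)^{-1}$,
$z\in\bbC\backslash\bbR$, where $\Omega$ is a bounded measure in $\calK$.

\begin{theorem}[\cite{GKMT}, Theorem~3.7]\label{t3.1}
{\rm (i)} Every $M\in\calN_1(\calK)$ has the form $M(z)=K^*(H-z)^{-1}K$,
where $H$ is self-adjoint in a separable Hilbert space $\calH$,
$K\in\calB(\calK,\calH)$, and $K^*K=\Omega(\bbR)$.

{\rm (ii)} Let $M_1,M_2\in\calN_1(\calK)$ have measures $\Omega_1,\Omega_2$,
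and let $L_1,L_2\in\calB(\calK)$ be self-adjoint. There exist a self-adjoint
$H_0$ in a separable Hilbert space $\calH$ and $K\in\calB(\calK,\calH)$ with
\begin{equation}\label{3.1}
M_\ell(z)=K^*(H_\ell-z)^{-1}K,\quad H_\ell=H_0+KL_\ell K^*,\quad \ell=1,2,
\end{equation}
if and only if
\begin{equation}\label{3.2}
M_2(z)=M_1(z)\big(I+(L_2-L_1)M_1(z)\big)^{-1},\quad z\in\bbC\backslash\bbR.
\end{equation}
In that case $\Omega_1(\bbR)=K^*K=\Omega_2(\bbR)$.
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{l2.1} for $\Theta=\Omega$. Assume \eqref{3.1} and put
$L=L_2-L_1$. Since $H_2-z=H_1-z+KLK^*$,
\begin{equation}\label{3.3}
(H_1-z)^{-1}K=(H_2-z)^{-1}K(I+LM_1(z)).
\end{equation}
Hence $M_1=M_2(I+LM_1)$, and so $(I-LM_2)(I+LM_1)=I$. Exchanging the indices
gives the product in the opposite order, and \eqref{3.2} follows. Both
$\Omega_\ell(\bbR)$ and $K^*K$ are the weak limit of $-iyM_\ell(iy)$ as
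$y\uparrow\infty$.

Conversely, assume \eqref{3.2}. Realize $M_1$ by $(H_1,K)$ as in (i), and
put $H_0=H_1-KL_1K^*$ and $H_2=H_0+KL_2K^*$. By what was just proved,
$K^*(H_2-z)^{-1}K$ is the right-hand side of \eqref{3.2}, that is, $M_2(z)$.
\end{proof}

\begin{corollary}[\cite{GKMT}, Theorem~3.3]\label{c3.2}
Suppose $\ran(K)$ is generating for $H_0$ and $L=L^*\in\calB(\calK)$. Let
$E_L$ be the spectral measure of $H_L=H_0+KLK^*$ and $\Omega_L=K^*E_LK$.
Then $H_L$ is unitarily equivalent to multiplication by $\lambda$ in
$L^2(\bbR,\calK;d\Omega_L)$, with $E_L(B)K\xi$ corresponding to
$\chi_B\underline\xi$.
\end{corollary}

\begin{proof}
By \eqref{3.3} with $L_1=0$ and $L_2=L$, the subspace $\ran(K)$ is
generating for $H_L$. Now apply Remark~\ref{r2.2}.
\end{proof}

\section{On Realizations by Self-Adjoint Extensions}\label{s4}

We begin with $H$ and the intended deficiency subspace, and obtain $\dot H$
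by restriction.

\begin{hypothesis}\label{h4.1}
Let $H$ be self-adjoint in $\calH$ with spectral measure $E$, let $\calN_+$
be a closed subspace of $\calH$, and let $\dot H$ be the restriction of $H$
to
\begin{equation}\label{4.1}
\dom(\dot H)=(H+i)^{-1}\calN_+^\perp .
\end{equation}
For $u\in\calN_+$ put
$d\omega_u(\lambda)=(1+\lambda^2)\,d(u,E(\lambda)u)$.
\end{hypothesis}

The operator $\dot H$ is symmetric. It is closed, because $(\dot H+i)^{-1}$
is bounded and has the closed domain $\calN_+^\perp$. If $\dot H$ is densely
defined, then
\begin{equation}\label{4.2}
\ker(\dot H^*-i)=\ran(\dot H+i)^\perp=\calN_+ .
\end{equation}

\begin{lemma}\label{l4.2}
Assume Hypothesis~\ref{h4.1}. Let $w\geq0$ be a Borel function on $\spec(H)$
such that $w(\lambda)/(1+\lambda^2)$ is bounded and
\begin{equation}\label{4.3}
\int\frac{d\omega_u(\lambda)}{w(\lambda)}=\infty
\text{ for all }u\in\calN_+\backslash\{0\}.
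\end{equation}
Then $\dom(\dot H)$ is dense in $\dom(H)$ for the seminorm
$\|f\|_w=\|w(H)^{1/2}f\|$.
\end{lemma}

\begin{proof}
The operator $A=w(H)^{1/2}(H+i)^{-1}$ is bounded, and by \eqref{4.1} the
claim is that $A\calN_+^\perp$ is dense in $\ran(A)$. Let
$g\perp A\calN_+^\perp$. Then $u=A^*g$ lies in $\calN_+$, and
$d\omega_u=w\,d(g,Eg)$ by the spectral theorem. Hence
$\int w^{-1}d\omega_u\leq\|g\|^2$. By \eqref{4.3}, $u=0$, that is,
$g\perp\ran(A)$.
\end{proof}

For a densely defined $\dot H\geq0$, the Friedrichs extension $H_F$ and the
Krein extension $H_K$ are the largest and the smallest nonnegative
self-adjoint extensions. This means that
\[
(H_F+1)^{-1}\leq(\wti H+1)^{-1}\leq(H_K+1)^{-1}
\]
for every self-adjoint extension $\wti H\geq0$ of $\dot H$. Each of the two
inequalities determines the extension in question. The equivalent
definitions by domains are covered in Remark~\ref{r4.4}.

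\begin{lemma}\label{l4.3}
Assume Hypothesis~\ref{h4.1}, with $H\geq0$ and $\dot H$ densely defined.
If \eqref{4.3} holds for $w=1+\lambda$, then $H=H_F$. If it holds for
$w=\lambda+\lambda^2$, then $H=H_K$. If it holds for both, then $H$ is the
only nonnegative self-adjoint extension of $\dot H$.
\end{lemma}

\begin{proof}
Let $\wti H\geq0$ be a self-adjoint extension of $\dot H$, and put
$R=(H+1)^{-1}$ and $D=(\wti H+1)^{-1}-R$. Then $D$ is self-adjoint and
vanishes on $\ran(\dot H+1)$. From $0\leq(\wti H+1)^{-1}\leq I$ we get
$-R\leq D\leq I-R=HR$. For $h\in\calH$ and $f\in\dom(\dot H)$, the vector
$k=(H+1)(Rh-f)=h-(\dot H+1)f$ satisfies $(k,Dk)=(h,Dh)$. Evaluating the two
bounds for $D$ at $k$ gives
\begin{equation}\label{4.4}
-\|Rh-f\|_{1+\lambda}^2\leq(h,Dh)\leq\|Rh-f\|_{\lambda+\lambda^2}^2 .
\end{equation}
Now let $f$ approximate $Rh$ by means of Lemma~\ref{l4.2}. The first
assumption yields $D\geq0$, the second $D\leq0$, and both together $D=0$.
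\end{proof}

\begin{remark}\label{r4.4}
In \cite{GKMT}, following Ando and Nishio \cite{AN70}, $H_F$ and $H_K$ are
introduced as restrictions of $\dot H^*$. A vector $f\in\dom(\dot H^*)$ lies
in $\dom(H_F)$ if there are $f_n\in\dom(\dot H)$ with
$(f_n-f_m,\dot H(f_n-f_m))\to0$ and $f_n\to f$. For $\dom(H_K)$ the last
condition is replaced by $\dot Hf_n\to\dot H^*f$. Lemma~\ref{l4.3} does not
depend on knowing that the two sets of definitions agree. Indeed,
\[
\|f\|_{1+\lambda}^2=(f,Hf)+\|f\|^2,\qquad
\|f\|_{\lambda+\lambda^2}^2=(f,Hf)+\|Hf\|^2,
\]
so Lemma~\ref{l4.2} supplies the required sequence for every $f\in\dom(H)$.
Thus $H\subseteq H_F$, respectively $H\subseteq H_K$. Equality follows
because $H$ has no proper symmetric extension.
\end{remark}

Let $\calN_0(\calK)$ be the class of functions \eqref{1.1} that satisfy
\eqref{1.2}. The subclasses $\calN_{0,F}(\calK)$ and $\calN_{0,K}(\calK)$
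are defined by two further requirements: $\supp(\Omega)\subseteq[0,\infty)$,
and for each $\xi\neq0$ there is an $r>0$ with
\begin{equation}\label{4.5}
\int_{[r,\infty)}\frac{d(\xi,\Omega(\lambda)\xi)}{\lambda}=\infty,
\quad\text{respectively}\quad
\int_{[0,r]}\frac{d(\xi,\Omega(\lambda)\xi)}{\lambda}=\infty .
\end{equation}
(An atom at $0$ makes the second integral infinite. Omitting that endpoint
would only make the class smaller.) We can now prove the main theorem.

\begin{theorem}[\cite{GKMT}, Theorem~4.10]\label{t4.5}
Let $\calK$ be a separable Hilbert space and $M\in\calN_0(\calK)$. There are
a densely defined closed symmetric operator $\dot H$ in a separable Hilbert
space, a self-adjoint extension $H$ of $\dot H$, and a unitary operator
$V:\calK\to\calN_+=\ker(\dot H^*-i)$ with the following properties.

{\rm (i)} $M(z)=V^*M_H(z)V$ for all $z\in\bbC\backslash\bbR$, with $M_H$ as
in \eqref{1.3}.

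{\rm (ii)} If $M\in\calN_{0,F}(\calK)$, then $\dot H\geq0$ and $H=H_F$. If
$M\in\calN_{0,K}(\calK)$, then $\dot H\geq0$ and $H=H_K$.

{\rm (iii)} If $M\in\calN_{0,F}(\calK)\cap\calN_{0,K}(\calK)$, then $H$ is
the unique nonnegative self-adjoint extension of $\dot H$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l2.1} to $d\Theta=(1+\lambda^2)^{-1}d\Omega$. Since
$K^*K=\Theta(\bbR)=I$, the operator $K$ defines a unitary map $V$ of $\calK$
onto the closed subspace $\calN_+=\ran(K)$. Define $\dot H$ by \eqref{4.1}.
By \eqref{2.1},
\begin{equation}\label{4.6}
\omega_{V\xi}=(\xi,\Omega(\cdot)\xi),\quad\xi\in\calK .
\end{equation}
The second condition in \eqref{1.2} is therefore \eqref{4.3} for $w=1$. By
Lemma~\ref{l4.2}, $\dot H$ is densely defined, and \eqref{4.2} holds.
Moreover,
\[
M(z)=\int_\bbR d\Theta(\lambda)\bigg(z+\frac{1+z^2}{\lambda-z}\bigg)
=K^*\big(z+(1+z^2)(H-z)^{-1}\big)K=V^*M_H(z)V,
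\]
which proves (i).

If $\supp(\Omega)\subseteq[0,\infty)$, then $E((-\infty,0))=0$, so $H\geq0$.
The ratio $(1+\lambda)/\lambda$ is bounded on $[r,\infty)$, and
$\lambda+\lambda^2\leq(1+r)\lambda$ on $[0,r]$. By \eqref{4.6}, the two
conditions in \eqref{4.5} thus imply \eqref{4.3} for $w=1+\lambda$ and for
$w=\lambda+\lambda^2$, respectively. Lemma~\ref{l4.3} gives (ii) and (iii).
\end{proof}

We turn to pairs of extensions. Let $\dot H$ be densely defined, closed, and
symmetric, and $\calN_+=\ker(\dot H^*-i)$. Von Neumann's theorem
(\cite{AG93}, Ch.~VII) states that $H\mapsto C_H=(H+i)(H-i)^{-1}$ is a
bijection from the self-adjoint extensions of $\dot H$ onto the unitary
operators that send $(\dot H-i)f$ to $(\dot H+i)f$ for all
$f\in\dom(\dot H)$. Fix a self-adjoint extension $H_1$. Since
$\ran(\dot H+i)=\calN_+^\perp$, the self-adjoint extensions $H_2$ are
exactly those given by
\begin{equation}\label{4.7}
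C_{H_2}=(W\oplus I_{\calN_+^\perp})C_{H_1},\quad W=-e^{-2i\alpha},
\end{equation}
where $W$ is any unitary operator in $\calN_+$, or equivalently, $\alpha$ is
any self-adjoint operator in $\calN_+$.

The next formula was derived in \cite{GMT98} from Krein's resolvent formula.
The direct proof below rests on the idea, familiar from the theory of
Livsic's characteristic function (cf.\ \cite{MT13}), that a change of
extension acts by a constant unitary factor.

\begin{lemma}[\cite{GMT98}]\label{l4.6}
If \eqref{4.7} holds and $z\in\bbC\backslash\bbR$, then
\begin{equation}\label{4.8}
M_{H_2}(z)=e^{-i\alpha}\big(\cos(\alpha)+\sin(\alpha)M_{H_1}(z)\big)
\big(\sin(\alpha)-\cos(\alpha)M_{H_1}(z)\big)^{-1}e^{i\alpha},
\end{equation}
and the inverse exists in $\calB(\calN_+)$.
\end{lemma}

\begin{proof}
The operators
$T_\ell=(z+i)-(z-i)C_{H_\ell}=2i(H_\ell-z)(H_\ell-i)^{-1}$ are bounded and
boundedly invertible. Since
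$(z+i)+(z-i)C_{H_\ell}=2(1+zH_\ell)(H_\ell-i)^{-1}$,
\[
M_{H_\ell}(z)=iP\big((z+i)+(z-i)C_{H_\ell}\big)T_\ell^{-1}\big|_{\calN_+}.
\]
By \eqref{4.7}, $\ran(T_2-T_1)\subseteq\calN_+$. Hence $T_2T_1^{-1}$ and its
inverse $T_1T_2^{-1}$ both map $\calN_+$ into itself. For $u\in\calN_+$ put
\[
f=T_1^{-1}u,\quad v=T_2f,\quad p=(z+i)Pf,\quad q=(z-i)PC_{H_1}f.
\]
Using $PC_{H_2}=WPC_{H_1}$ we find
\[
u=p-q,\quad M_{H_1}(z)u=i(p+q),\quad v=p-Wq,\quad M_{H_2}(z)v=i(p+Wq).
\]
Therefore
\begin{align*}
e^{i\alpha}v&=e^{i\alpha}p+e^{-i\alpha}q
=i\big(\sin(\alpha)-\cos(\alpha)M_{H_1}(z)\big)u,\\
e^{i\alpha}M_{H_2}(z)v&=i(e^{i\alpha}p-e^{-i\alpha}q)
=i\big(\cos(\alpha)+\sin(\alpha)M_{H_1}(z)\big)u.
\end{align*}
The map $u\mapsto v$ is boundedly invertible in $\calN_+$, so the first line
gives the existence of the inverse. Eliminating $u$ gives \eqref{4.8}.
\end{proof}

\begin{theorem}[\cite{GKMT}, Theorem~4.12]\label{t4.7}
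Let $M_1,M_2\in\calN_0(\calK)$ and $M_1\neq M_2$. The following are
equivalent.

{\rm (i)} There are a densely defined closed symmetric operator $\dot H$ in
a separable Hilbert space, distinct self-adjoint extensions $H_1,H_2$, and a
unitary $V:\calK\to\calN_+$ with $M_\ell=V^*M_{H_\ell}V$, $\ell=1,2$.

{\rm (ii)} For some self-adjoint $\beta$ in $\calK$ and all
$z\in\bbC\backslash\bbR$,
\[
M_2(z)=e^{-i\beta}\big(\cos(\beta)+\sin(\beta)M_1(z)\big)
\big(\sin(\beta)-\cos(\beta)M_1(z)\big)^{-1}e^{i\beta}.
\]
\end{theorem}

\begin{proof}
Given (i), Lemma~\ref{l4.6} yields (ii) with $\beta=V^*\alpha V$. Given
(ii), realize $M_1$ by $(\dot H,H_1,V)$ as in Theorem~\ref{t4.5}, and define
$H_2$ by \eqref{4.7} with $\alpha=V\beta V^*$. Lemma~\ref{l4.6} gives
$V^*M_{H_2}V=M_2$, and $H_2\neq H_1$ because $M_2\neq M_1$.
\end{proof}

The model for $(\dot H,H)$ played no role above, but it follows quickly.
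The operator $\dot H$ is called {\it prime} if $\calN_+$ is generating for
a self-adjoint extension $H$.

\begin{corollary}[\cite{GKMT}, Theorem~4.6]\label{c4.8}
Let $\dot H$ be a densely defined closed prime symmetric operator in a
separable Hilbert space $\calH$, and $H$ a self-adjoint extension with
spectral measure $E$. Let $\mu$ and $\calK_\lambda$ be as in
Remark~\ref{r2.2} for $\Theta=PE(\cdot)|_{\calN_+}$. There is a unitary
operator from $\int^\oplus\calK_\lambda\,(1+\lambda^2)d\mu(\lambda)$ onto
$\calH$ that sends $(\lambda-i)^{-1}\underline u$ to $u$ for all
$u\in\calN_+$, and carries multiplication by $\lambda$ into $H$. It carries
the restriction of this multiplication operator by the conditions
\begin{equation}\label{4.9}
\int_\bbR(\underline u(\lambda),\hat f(\lambda))_{\lambda}\,
(1+\lambda^2)d\mu(\lambda)=0,\quad u\in\calN_+,
\end{equation}
into $\dot H$.
\end{corollary}

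\begin{proof}
The proof of Lemma~\ref{l4.6} shows that
$T_1^{-1}\calN_+=T_2^{-1}\calN_+$. So the spaces
$(I+(z-i)(H-z)^{-1})\calN_+$ do not depend on $H$, and $\calN_+$ is
generating for every self-adjoint extension. Apply Remark~\ref{r2.2} with
$K'$ the inclusion of $\calN_+$ in $\calH$ to obtain a unitary
$U:L^2(\bbR,\calN_+;d\Theta)\to\calH$. The map
$\hat f\mapsto f=U((\lambda-i)\hat f)$ is unitary and has the first two
properties. A vector $f\in\dom(H)$ belongs to $\dom(\dot H)$ exactly when
$(u,(H+i)f)=0$ for all $u\in\calN_+$, and this is \eqref{4.9}.
\end{proof}

\section{A One-Dimensional Application}\label{s5}

The orthogonality in \eqref{4.2} also gives the half-line estimates of
\cite{GKMT}, with no spectral representation.

Let $q$ be real and integrable on bounded subintervals of $[0,\infty)$, and
assume that $-d^2/dx^2+q$ is in the limit point case at $\infty$. Let
$\dot H$ be the closed minimal operator in $L^2([0,\infty);dx)$, so that
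$g(0)=g'(0)=0$ for $g\in\dom(\dot H)$. Let $\psi$ be the square integrable
solution of $-\psi''+q\psi=i\psi$ with $\psi(0)=1$. Then $m=\psi'(0)$ is the
Dirichlet Weyl--Titchmarsh function at $z=i$, and $\|\psi\|^2=\Im(m)$
(\cite{CL85}, Sect.~9.2). For $\alpha\in[0,\pi)$, let $H_\alpha$ be the
self-adjoint restriction of $\dot H^*$ to the functions
\begin{equation}\label{5.1}
f=g+c(\psi+e^{2i\alpha}\overline\psi),\quad g\in\dom(\dot H),\ c\in\bbC .
\end{equation}

\begin{theorem}[\cite{GKMT}, Theorem~5.8]\label{t5.1}
For $\alpha\in[0,\pi)$,
\begin{align*}
\sup_{0\neq f\in\dom(H_{\pi/2})}
\frac{|f'(0)|^2}{\|f\|^2+\|H_{\pi/2}f\|^2}&=\Im(m),\\
\sup_{0\neq f\in\dom(H_\alpha)}
\frac{|f(0)|^2}{\|f\|^2+\|H_\alpha f\|^2}&=\frac{\cos^2(\alpha)}{\Im(m)} .
\end{align*}
\end{theorem}

\begin{proof}
For $f$ as in \eqref{5.1}, $(H_\alpha+i)f=(\dot H+i)g+2ic\psi$, and the two
summands are orthogonal. Hence
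\[
\|f\|^2+\|H_\alpha f\|^2=\|(\dot H+i)g\|^2+4|c|^2\Im(m).
\]
Also $|f(0)|^2=4|c|^2\cos^2(\alpha)$, and $|f'(0)|^2=4|c|^2(\Im(m))^2$ if
$\alpha=\pi/2$. Both suprema are thus attained at $g=0$ and have the stated
values.
\end{proof}

\end{document}
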